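\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pin}{pin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Minimum bounded chains in Euclidean meshes:\\ an approximation scheme and a matching lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the time needed to approximate a minimum $k$-chain over $\Z_2$ with a given boundary, or in a given homology class, when the complex is a mesh in a Euclidean space of fixed dimension and the weights lie in a fixed range. For general embedded complexes both problems are \textsf{APX}-hard.
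For meshes with $n$ cells we give a $(1+\eps)$-approximation algorithm with running time $n^{O(1)}\exp\bigl((\log n)^{(k-1)/2+o(1)}\bigr)$, in every codimension.
We then show that the exponent $(k-1)/2$ is optimal. Assuming the exponential time hypothesis, for $k\ge 4$ no algorithm with a smaller exponent achieves even the ratio $2-\eps$, already on the cubical grid in $\R^{k+2}$ with weights $1$ and $2$.
Thus minimum chains of dimension four and higher have a quasi-polynomial time approximation scheme but no polynomial time one. For surfaces our scheme runs in polynomial time.
\end{abstract}

\section{Introduction}

A shortest path is a cheapest $1$-chain with a prescribed boundary, and a surface of least area is a cheapest $2$-chain with a prescribed boundary. Over $\Z_2$, where surfaces need not be orientable, the first problem is easy and the second is hard. Borradiale, Maxwell and Nayyeri~\cite{BMN} asked whether an embedding in Euclidean space helps, having in mind the meshes of physical models. For arbitrary embeddings they proved that the problem remains \textsf{APX}-hard, already for $2$-complexes in $\R^3$. Their hard instances are hollow tubes built around a graph. A mesh is different: it fills a region with cells of comparable size. For curves in Euclidean space, Arora~\cite{Arora} and Mitchell~\cite{Mitchell} showed that geometry turns many hard problems into ones with polynomial time approximation schemes. We ask what happens for chains of higher dimension.

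We consider the two problems of~\cite{BMN}. In the \emph{minimum bounded chain problem} we are given a null-homologous $(k-1)$-cycle $C$, and we seek a $k$-chain of least weight with boundary $C$. In the \emph{minimum homologous chain problem} we are given a $k$-chain $D$, and we seek a chain of least weight homologous to $D$. Our input complexes are the \emph{$\Delta$-meshes} defined in Section~\ref{sec:prelim}. They include cubical grids, and well-shaped subdivisions of a convex polytope or of a fixed triangulated manifold into cells of comparable size.

\subsection{Our results}

Throughout, the ambient dimension $N$, the chain dimension $2\le k<N$ and the mesh parameter $\Delta$ are fixed, and $n$ is the number of cells.

\begin{theorem}\label{thm:upper}
For $\Delta$-meshes in $\R^N$ with weights in $[1,W]$, both problems have a deterministic $(1+\eps)$-approximation algorithm with running time
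\[
n^{O(1)}\cdot\exp\Bigl(\bigl(W\eps^{-1}\log\log n\bigr)^{O(1)}\cdot(\log n)^{(k-1)/2}\Bigr).
\]
\end{theorem}

The power of $\log n$ cannot be lowered, unless the exponential time hypothesis (ETH) fails.

\begin{theorem}\label{thm:lower}
Let $k\ge4$ and $N\ge k+2$, and assume ETH. There is a constant $c$ such that, for every $\eps>0$, neither problem has a $(2-\eps)$-approximation algorithm with running time
\[
\exp\Bigl((\log n)^{(k-1)/2}\big/(\log\log n)^{c}\Bigr).
\]
This holds even if
\begin{enumerate}
\item[(i)] the mesh is a box in the cubical grid of $\R^N$, all weights are $1$ or $2$, and $C$ is the boundary of a flat $k$-dimensional cube $D$; or
\item[(ii)] the mesh is the standard triangulation of such a box, with weights between $1$ and a constant.
\end{enumerate}
\end{theorem}

In case (i) the cube $D$ is itself a $2$-approximation, so no polynomial time algorithm does essentially better than returning it. We know of no earlier natural optimization problem in a Euclidean space of fixed dimension that has been shown to have a quasi-polynomial time approximation scheme and, under ETH, no polynomial time one.

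For surfaces the second factor in Theorem~\ref{thm:upper} is small.

\begin{theorem}\label{thm:surfaces}
For $k=2$, both problems have a $(1+\eps)$-approximation algorithm with running time $2^{(W/\eps)^{O(1)}}n^{O(1)}$.
\end{theorem}

Two questions remain open. For $k=3$ our running time is $n^{(\log\log n)^{O(1)}}$, and we do not know whether it can be made polynomial. Also, our lower bound needs codimension at least two, so hypersurfaces might admit a polynomial time scheme in every dimension.

\subsection{Related Work}

\paragraph{Chain problems over $\Z$ and $\R$}
With real coefficients both problems are linear programs. Sullivan~\cite{Sullivan} approximated oriented minimal hypersurfaces in this way. Dey, Hirani and Krishnamoorthy~\cite{DHK} and Dunfield and Hirani~\cite{DH} found conditions under which the programs have integer optima. These methods rely on orientations.

\paragraph{Chain problems over $\Z_2$}
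Chen and Freedman~\cite{CF} ruled out constant-factor approximation in general complexes. In codimension one, Borradiale, Maxwell and Nayyeri~\cite{BMN} obtained the ratio $O(\sqrt{\log n})$, which is the best ratio we know of for meshes before this work. They also ruled out every constant ratio under the unique games conjecture, by a reduction from minimum uncut. A recent preprint~\cite{OpenAI} claims the required hardness of minimum uncut assuming only $\textsf{P}\ne\textsf{NP}$. We do not use it.

\paragraph{Geometric approximation schemes}
Our dynamic program follows the outline of Arora's~\cite{Arora}. Gu, Wang and Kubica~\cite{GWK} recently adapted that scheme to decoding topological codes whose errors are strings with point-like syndromes; see also Walters~\cite{Walters}. When a curve crosses a wall of the subdivision it leaves a few points. A $k$-chain leaves a $(k-1)$-dimensional object, and the difficulty is to describe that object with few bits.

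\paragraph{Sources of our techniques}
Filling a cycle through a sequence of coarser and coarser grids is a standard use of the Federer--Fleming deformation~\cite{FF}; see Young~\cite{Young}, who also simplifies cycles by moves that decrease their mass. Our smoothing lemma is in the spirit of the flat norm with scale~\cite{IKV}. The square root in our exponent reflects the fact, due to Jones~\cite{Jones} and Dorronsoro~\cite{Dorronsoro}, that the deviations of a curve or a Lipschitz graph from flatness are square-summable over scales. Reconstruction along axis-parallel slices resembles multilinearity testing~\cite{BFL}. For the lower bound we lay out constraints in a grid, as Marx and Sidiropoulos~\cite{MS} do for exact algorithms, and we combine ETH with short PCPs, as in~\cite{AIM}.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} contains definitions. Section~\ref{sec:scheme} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:hardness} proves Theorem~\ref{thm:lower}; these two sections are independent. Section~\ref{sec:special} treats surfaces.

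\section{Preliminaries}\label{sec:prelim}

\paragraph{Chains}
A \emph{complex} is a finite set of convex polytopes in $\R^N$, called \emph{cells}, that is closed under taking faces and in which intersecting cells meet in a common face. We use the same letter for a complex and for the union of its cells. All homology is over $\Z_2$. So a $k$-chain is a set of $k$-cells, and $+$ is symmetric difference. We write $|X|$ for the number of cells of $X$ and $w(X)$ for their total weight. In a subdivided box, the chains homologous to $D$ are exactly those with boundary $\partial D$, so there our two problems coincide.

\paragraph{Meshes}
A connected complex $\K$ is a \emph{$\Delta$-mesh} if
\begin{enumerate}
\item[(M1)] every cell has diameter at most $\Delta$, and every unit ball meets at most $\Delta$ cells; and
\item[(M2)] there is a $\Delta$-Lipschitz retraction $\kappa$ onto $\K$ from the set of points within distance $\diam(\K)/\Delta$ of $\K$.
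\end{enumerate}
We assume that $\kappa$ can be evaluated in polynomial time, up to a constant additive error. If $\K$ is convex, $\kappa$ is the nearest point map. If $\K$ subdivides a scaled copy of a fixed polyhedron, $\kappa$ is a scaled copy of a fixed piecewise linear retraction. Hidden constants depend only on $N$ and $\Delta$ unless we say otherwise. Note that $\diam(\K)=O(n)$. We may assume that $\diam(\K)$ exceeds any given constant, since otherwise $n=O(1)$.

\paragraph{The grid}
The \emph{grid} is the subdivision of $\R^N$ into unit cubes with vertices in $\Z^N$. The next lemma lets us move between a mesh and the grid.

\begin{lemma}\label{lem:transfer}
There are a chain map $\alpha$ from $\K$ to the grid, a chain map $\beta$ to $\K$ from the part of the grid within distance $\diam(\K)/(2\Delta)$ of $\K$, and a chain homotopy $H$ on $\K$ with $\partial H+H\partial=\mathrm{id}+\beta\alpha$. The maps $\alpha$ and $H$ send each cell $c$ to $O(1)$ cells within distance $O(1)$ of $c$, and $\beta$ sends $c$ to $O(1)$ cells within distance $O(1)$ of $\kappa(c)$. All three can be computed in polynomial time.
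\end{lemma}
\begin{proof}
We use induction on dimension. Let $\alpha$ send each vertex to a nearest grid vertex, and let $\beta$ send a grid vertex $v$ to a vertex near $\kappa(v)$. To extend the maps to a cell $c$ we must fill the cycles $\alpha\partial c$, $\beta\partial c$ and $c+\beta\alpha c+H\partial c$, which have even size if they are $0$-dimensional. Each lies in a ball $B$ of constant radius. In the grid, such a cycle bounds in a box around $B$. In $\K$ we may center $B$ on $\K$. The cycle is null-homologous in $B$, and hence in $\kappa(B)$. So it bounds in the subcomplex generated by the $O(1)$ cells that meet $\kappa(B)$. Gaussian elimination finds the filling.
\end{proof}

\paragraph{Probes and slices}
Put $d=N-k+1$. Let $I$ be a set of $k$ coordinates, $s\ge1$ a power of two, and $p\in(\Z+\frac12)^N$. The \emph{probe} normal to $I$ with \emph{size} $s$ and \emph{corner} $p$ is the $(d-1)$-dimensional cube
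\[
P=\{y : y_i=p_i \text{ for } i\in I,\quad p_j\le y_j\le p_j+s \text{ for } j\notin I\}.
\]
Its \emph{price} is $s^{2-d}$. For a grid $k$-chain $\bar Z$, let $\bar Z(P)$ be the parity of the number of cells of $\bar Z$ that meet $P$. Each $k$-cell meets $s^{d-1}$ probes of size $s$, and these have total price $s$.

A \emph{slice} is an intersection of $k-1$ hyperplanes of the form $y_j=t+\frac12$, with $t\in\Z$ and distinct indices $j$. It is a copy of $\R^d$ with its own grid. A grid $k$-cycle $\bar Z$ meets each slice in a $1$-cycle $\Gamma$, and the lengths of all these cycles add up to $k|\bar Z|$. Every probe $P$ lies in exactly $k$ slices and has codimension one in each. In each of them $\bar Z(P)$ equals $\Gamma(P)$, the parity of the number of times $\Gamma$ crosses $P$.

\section{An approximation scheme}\label{sec:scheme}

Let $X$ be a feasible chain and $X^*$ an optimal one. We search for a $(k+1)$-chain whose boundary is close to the cycle $Z=X+X^*$. Since any $(k+1)$-chain gives a feasible solution, we may alter it freely on the walls of a recursive subdivision. The subdivision has $O(\log n)$ levels, so each level can afford a relative error of about $1/\log n$. Describing a wall directly at this resolution takes about $(\log n)^{k-1}$ bits. We do better by smoothing the slices of $Z$ into curves of bounded curvature, which are approximated to within $1/\log n$ by segments of relative length $1/\sqrt{\log n}$.

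Until Section~\ref{sec:wrap1}, $Z$ is an arbitrary $k$-cycle of $\K$ and $\bar Z=\alpha Z$.

\subsection{A filling determined by probes}

Let $S$ be the largest power of two below $c\diam(\K)$, for a small constant $c$, and let $\zeta\in\{0,\dots,S-1\}^N$. For a power of two $s\le S$, a \emph{coarse cell} of size $s$ is a cell of the grid with vertex set $\zeta+s\Z^N$. We regard it as a sum of unit cells. To a coarse $k$-cell $\sigma=z+s[0,1]^I$ we attach the probe $P_\sigma$ of size $s$, normal to $I$, whose corner has coordinates $z_i+s-\frac12$ for $i\in I$ and $z_j-\frac12$ for $j\notin I$. We consider only those $\sigma$ for which $P_\sigma$ meets the constant-radius neighborhood of $\K$ that contains the image of $\alpha$.

\begin{lemma}\label{lem:filling}
Given $\zeta$, we can compute in polynomial time a list $\mathcal Y$ of $O(1)$ $k$-cycles of $\K$, and a $(k+1)$-chain $a_\sigma$ of $\K$ for each coarse $k$-cell $\sigma$ of size $s<S$, with the following properties. The chain $a_\sigma$ has $O(s^{k+1})$ cells, all within distance $O(s)$ of $\sigma$. For every $k$-cycle $Z$ there is $Y\in\mathcal Y$ with
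\[
Z=Y+\partial V,\qquad\text{where}\quad V=HZ+\sum_\sigma \bar Z(P_\sigma)\,a_\sigma .
\]
\end{lemma}
\begin{proof}
Rounding each coordinate down to $\zeta_i+s\Z$ defines a chain map $\pi_s$. On the line it sends an edge to the coarse edge between the images of its ends, or to zero if these coincide; on $\R^N$ it is the product of these maps. Thus $\pi_1$ is the identity, $\pi_{2s}\pi_s=\pi_{2s}$, and $\pi_s\bar Z=\sum_\sigma\bar Z(P_\sigma)\sigma$, summed over coarse cells of size $s$.

Round from size $s$ to size $2s$ one coordinate at a time, and record the cells that are swept out. This gives a linear map $h_s$ with $\partial h_s+h_s\partial=\mathrm{id}+\pi_{2s}$ on coarse chains of size $s$. It sends each coarse cell to $O(1)$ coarse cells of size $s$ within distance $O(s)$. Therefore
\[
\bar Z=\pi_S\bar Z+\partial\sum_{s<S}h_s\pi_s\bar Z .
\]
Put $a_\sigma=\beta h_s\sigma$. This is defined if $c$ is small, and it has the stated size and location because $\kappa$ moves points within distance $O(s)$ of $\K$ by $O(s)$. Let $\mathcal Y$ consist of the images under $\beta$ of all cycles formed from the $O(1)$ coarse $k$-cells of size $S$. Now apply $\beta$ to the last display and use $Z=\beta\bar Z+\partial HZ$.
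\end{proof}

If $\zeta$ is uniformly random, a given probe of size $s$ has the form $P_\sigma$ with probability at most $s^{-N}$, and $s^{-N}s^{k+1}=s^{2-d}$ is its price. Hence, for any function $\phi$ from probes to $\Z_2$ that does not depend on $\zeta$,
\begin{equation}\label{eq:price}
\E\,\Bigl|V+\sum_\sigma\phi(P_\sigma)a_\sigma\Bigr|=O\bigl(|Z|+\text{total price of the probes $P$ with }\phi(P)\ne\bar Z(P)\bigr).
\end{equation}
So it suffices to predict the values of probes. The predictions need not come from a cycle.

\subsection{Smoothing the slices}

\begin{lemma}\label{lem:smooth}
Let $\Gamma$ be a grid $1$-cycle in $\R^d$. For each power of two $\rho\ge1$ there is a finite family $\Gamma_\rho$ of closed polygons, of total length at most $|\Gamma|$, such that:
\begin{enumerate}
\item[(i)] $\Gamma+\Gamma_\rho$ bounds a polyhedral $2$-chain of area $F_\rho(\Gamma)$, where $\sum_\rho F_\rho(\Gamma)/\rho=O(|\Gamma|)$;
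\item[(ii)] every polygon is longer than $2\rho$, and every arc of length $\ell\in[1,\rho]$ has a chord of length at least $0.99\ell$ and stays within $\ell^2/(100\rho)$ of this chord, when both are traversed at constant speed;
\item[(iii)] any two points of $\Gamma_\rho$ at distance at most $\rho/100$ are joined by an arc of length less than $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider an arc of length $\ell$ from $a$ to $b$, and let $g=\ell-|a-b|$. If $p$ is its point at arclength $t\ell$, then
\[
|p-(1-t)a-tb|^2=(1-t)|p-a|^2+t|p-b|^2-t(1-t)|a-b|^2\le t(1-t)(\ell^2-|a-b|^2)\le \ell g .
\]
So the arc stays within $\sqrt{\ell g}$ of its chord, and together they bound area at most $\ell\sqrt{\ell g}$.

Decompose $\Gamma$ into closed polygons. For $\rho=1,2,4,\dots$ in turn, apply the following moves for as long as possible, always using the first one that applies, and call the result $\Gamma_\rho$.
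\begin{enumerate}
\item Delete a polygon of length $\ell\le2\rho$. It bounds a cone of area at most $\ell^2\le2\rho\ell$.
\item Replace an arc of length $\ell\in[1,\rho]$ by its chord, if this saves $g\ge10^{-4}\ell^3/\rho^2$. The area involved is at most $\ell\sqrt{\ell g}\le100\rho g$.
\item Suppose that two points violate (iii). The arcs of length $\rho$ centered at them do not overlap, and each stays within $\rho/100$ of its chord. Write their ends as $u\pm a$ and $v\pm b$, where $|u-v|\le0.03\rho$, $|a|,|b|\le\rho/2$ and $a\cdot b\ge0$. Replace the two arcs by the segments from $u+a$ to $v+b$ and from $u-a$ to $v-b$. These have total length at most $2(0.03+1/\sqrt2)\rho<1.5\rho$. So we save at least $\rho/2$, and the area involved is $O(\rho^2)$.
\end{enumerate}
Each stage ends, because moves 2 and 3 save at least a fixed length and add at most one polygon, while move 1 removes a polygon. At its end (ii) and (iii) hold. If stage $\rho$ saves length $g_\rho$ in total, it uses area $O(\rho g_\rho)$. Hence $F_\rho(\Gamma)=O(\sum_{\rho'\le\rho}\rho'g_{\rho'})$, and (i) follows from $\sum_\rho g_\rho\le|\Gamma|$.
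\end{proof}

Let $F_\rho$ be the sum of $F_\rho(\Gamma)$ over all slices $\Gamma$ of $\bar Z$. Then
\begin{equation}\label{eq:carleson}
\sum_\rho F_\rho/\rho=O(|Z|).
\end{equation}

To convert area into price, let $P_{i,s}=\{y\in\R^d: y_i=0,\ 0\le y_j\le s\text{ for }j\neq i\}$. For a polygonal $1$-chain $\gamma$ in a slice and a region $Q\subseteq\R^d$, define
\[
\|\gamma\|_{s,Q}=s^{2-d}\sum_{i=1}^d\int_Q\gamma(y+P_{i,s})\,dy ,
\]
where crossing parities are read as $0$ or $1$. We omit $Q$ when $Q=\R^d$. This quantity is subadditive in $\gamma$. If $\gamma$ is a grid chain and $Q$ is a union of unit cubes, it equals the total price of the probes $P$ in the slice that have size $s$, corner in $Q$, and $\gamma(P)=1$. We have
\begin{equation}\label{eq:crofton}
\|\gamma\|_s=O(s\cdot\mathrm{length}(\gamma)),\qquad \|\partial A\|_s=O(\mathrm{area}(A)).
\end{equation}
For the first bound, a segment meets $y+P_{i,s}$ for a set of $y$ of measure at most $s^{d-1}$ times its length. For the second, the boundary of a triangle crosses $y+P_{i,s}$ an odd number of times only if the triangle meets the boundary of $y+P_{i,s}$. The measure of such $y$ is $O(s^{d-2})$ times the area of the triangle.

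We will use the second bound in the following form. Suppose that two paths of length $O(r)$ can be traversed simultaneously at distance at most $t$, and that the segments joining their corresponding ends miss all the cubes $y+P_{i,s}$ with $y\in Q$. The segment between the two moving points sweeps out area $O(rt)$, so the sum $\gamma$ of the two paths satisfies
\begin{equation}\label{eq:fellow}
\|\gamma\|_{s,Q}=O(rt).
\end{equation}

\subsection{Predicting probes from a few lines}

Let $\rho_0$ be a sufficiently large constant power of two. Let $m$ be the least power of two that is at least $\rho_0$ and $\sqrt{\log n}$, and put $\mu=1+\log_2m$. In this subsection we fix a power of two $\rho\ge\rho_0$ and set
\[
r=\max(1,\rho/m),\qquad \delta=\max(1,\rho/m^2).
\]
Then $r\le\rho/\rho_0$ and $r^2/\rho\le\delta\le r\le m\delta$. A probe is \emph{small} if $\delta\le s\le r$. Small probes have at most $\mu$ different sizes.

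Divide each slice into \emph{tiles} $Q=q+[0,r]^d$ with $q\in r\Z^d$, and let $Q^+$ be the concentric cube of side $21r$. A \emph{model} for $Q$ is either the zero chain or a digital line obtained as follows. Choose a coordinate $i$, the \emph{main direction}. Choose two points of $\delta\Z^d$, on the hyperplanes $y_i=q_i$ and $y_i=q_i+r$, that are at $\ell_\infty$-distance $r$ from each other and at most $100r$ from $q$. Take the points of the line through them at which $y_i$ is an integer, round them down, and join consecutive ones by shortest grid paths according to a fixed rule. A digital line stays within distance $O(1)$ of its straight line and is monotone in every coordinate. Each tile has $m^{O(1)}$ models.

\begin{lemma}\label{lem:models}
For every slice $\Gamma$ of $\bar Z$ there are models $\Lambda_Q$, with $\Lambda_Q=0$ unless $\Gamma_\rho$ comes within distance $O(r)$ of $Q$, such that for every $s\le r$
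\[
\sum_Q\|\Gamma+\Lambda_Q\|_{s,Q^+}+r\delta\cdot\#\{Q:\Lambda_Q\ne0\}=O\bigl(F_\rho(\Gamma)+\delta|\Gamma|\bigr).
\]
\end{lemma}
\begin{proof}
Let $U$ be the cube of side $23r$ concentric with $Q$, and let $R$ be its diameter. If $\Gamma_\rho$ misses $U$, put $\Lambda_Q=0$. Otherwise take an arc of length $6R$ centered at a point of $\Gamma_\rho$ in $U$. By Lemma~\ref{lem:smooth}(ii) and (iii), this arc contains all of $\Gamma_\rho\cap U$, its ends are at distance more than $R$ from $U$, and it stays within $O(r^2/\rho)=O(\delta)$ of its chord. Extend the chord to a line, and let $i$ be the coordinate in which it moves fastest. Round its points on $y_i=q_i$ and $y_i=q_i+r$ down to $\delta\Z^d$. This defines a model $\Lambda_Q$ that follows the chord at distance $O(\delta)$. So $\|\Gamma_\rho+\Lambda_Q\|_{s,Q^+}=O(r\delta)$. This follows from~\eqref{eq:fellow} if $\delta/r$ is below a small constant, and from the first bound in~\eqref{eq:crofton} otherwise.

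Every polygon of $\Gamma_\rho$ is longer than $r$, so $O(|\Gamma|/r)$ tiles have $\Lambda_Q\ne0$. The cubes $Q^+$ have bounded overlap, so $\sum_Q\|\Gamma+\Gamma_\rho\|_{s,Q^+}=O(F_\rho(\Gamma))$ by~\eqref{eq:crofton}. The triangle inequality completes the proof.
\end{proof}

There are too many slices to store all of these models. We store them for a sparse family of slices and recover the others by fitting. Given $\xi\in\{0,\dots,r-1\}^N$, call the hyperplane $y_i=t+\frac12$ \emph{pinned} if $t\equiv\xi_i\pmod r$. The \emph{rank} of a slice is the number of its $k-1$ defining hyperplanes that are pinned. A probe in a slice lies in one further coordinate hyperplane, and it is \emph{pinned in that slice} if this hyperplane is pinned. For a tile $Q$ and a $\Z_2$-valued function $\phi$ on probes, let $\pin_Q(\phi)$ be the total price of the small pinned probes $P$ of the slice that have corner in $Q^+$ and $\phi(P)=1$.

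\begin{lemma}\label{lem:stable}
For any $\xi$, any two models $\Lambda,\Lambda'$ for $Q$, and any $s\le r$,
\[
\|\Lambda+\Lambda'\|_{s,Q}=O\bigl(r\pin_Q(\Lambda+\Lambda')+r\delta\bigr).
\]
If one of the models is zero, the term $r\delta$ can be omitted.
\end{lemma}
\begin{proof}
We may assume that $\Lambda$ meets a probe of size $s$ with corner in $Q$, since the left side is zero if neither model does. Take two consecutive pinned hyperplanes normal to the main direction of $\Lambda$, both within distance $r$ of the meeting point. The line $\Lambda$ crosses them at points $u_1$ and $u_2$, and $\Lambda'$ crosses each of them at most once. Let $t_a$ be the $\ell_\infty$-distance from $u_a$ to the crossing of $\Lambda'$ with the same hyperplane, or $\infty$ if there is none. Put $t=\min(r,\max(t_1,t_2))$.

Suppose $t\ge\delta$, and let $s'$ be the largest power of two with $s'\le t$. For one of the points $u_a$, all probes of size $s'$ through $u_a$ in its hyperplane miss $\Lambda'$. These probes are small and pinned, have corners in $Q^+$, and have total price $s'$. So $t\le2\pin_Q(\Lambda+\Lambda')$ whenever $t\ge\delta$. In particular this holds if $\Lambda'=0$, since then $t=r$.

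It remains to show that the left side is $O(r(t+1))$. If $(t+1)/r$ exceeds a small constant, use the first bound in~\eqref{eq:crofton}. Otherwise the two straight lines come within $O(t+1)$ of each other at two places that are $\Theta(r)$ apart. They then stay within $O(t+1)$ of each other over any stretch of length $O(r)$ around $Q$, and~\eqref{eq:fellow} applies.
\end{proof}

The \emph{stored models} are the models $\Lambda_Q$ of Lemma~\ref{lem:models} in the slices of rank $k-1$.

\begin{lemma}\label{lem:predict}
There is a polynomial time rule that predicts $\bar Z(P)$, for each small probe $P$, from $\xi$ and the stored models within distance $O(r)$ of $P$. For some $\xi$, the total price of the wrongly predicted probes is $O(\mu^k(F_\rho+\delta|Z|))$.
\end{lemma}
\begin{proof}
We define a model $\tilde\Lambda_Q$ for every tile of every slice, by downward induction on the rank. The \emph{answer} of a slice on a small probe $P$ in it is $\tilde\Lambda_Q(P)$, where $Q$ is the tile containing the corner of $P$. In rank $k-1$ put $\tilde\Lambda_Q=\Lambda_Q$.

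Let $\Sigma$ be a slice of rank $t<k-1$, and fix its first unpinned defining hyperplane. Let $P$ be a small probe that is pinned in $\Sigma$. Exchanging that unpinned hyperplane for the pinned hyperplane through $P$ gives a slice of rank $t+1$ that contains $P$. Let $\phi(P)$ be the answer of that slice. For each tile $Q$ of $\Sigma$, let $\tilde\Lambda_Q$ be a model $\Lambda$ that minimizes $\pin_Q(\Lambda+\phi)$, with ties broken by a fixed order that starts with zero.

Our final prediction for a probe is the answer of the first slice containing it. The recursion has depth less than $k$ and moves by $O(r)$ at each step. So the rule is local and takes polynomial time.

Let $e(\Sigma)$ be the total price of the wrong answers of $\Sigma$, and let $\Gamma$ be the cycle in $\Sigma$. By the choice of $\tilde\Lambda_Q$,
\[
\pin_Q(\tilde\Lambda_Q+\Lambda_Q)\le2\pin_Q(\Lambda_Q+\phi)\le2\pin_Q(\Lambda_Q+\Gamma)+2\pin_Q(\Gamma+\phi).
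\]
Summing Lemma~\ref{lem:stable} over tiles and sizes, and using Lemma~\ref{lem:models}, we obtain
\begin{equation}\label{eq:rec}
e(\Sigma)=O(\mu)\Bigl(F_\rho(\Gamma)+\delta|\Gamma|+r\sum_Q\pin_Q(\Lambda_Q+\Gamma)+r\sum_Q\pin_Q(\Gamma+\phi)\Bigr).
\end{equation}

Choose $\xi$ uniformly at random, and let $E_t$ be $r^t$ times the expected sum of $e(\Sigma)$ over the slices of rank $t$. Put $\mathcal E=\mu(F_\rho+\delta|Z|)$. A given slice has rank $t$ with probability $O(r^{-t})$. Independently of this event, a given probe in it is pinned with probability $1/r$. The models $\Lambda_Q$ do not depend on $\xi$. So Lemma~\ref{lem:models} gives $E_{k-1}=O(\mathcal E)$, and it shows that the first three terms of~\eqref{eq:rec} contribute $O(\mu\mathcal E)$ to $E_t$. Every probe counted in the last term is a wrong answer of a slice of rank $t+1$, and each such answer is counted $O(1)$ times. Hence $E_t=O(\mu(\mathcal E+E_{t+1}))$. The expected price of all wrong predictions is therefore at most $\sum_tE_t=O(\mu^{k-1}\mathcal E)$.
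\end{proof}

We extend the prediction to a function $\phi_\rho$ on all probes, according to their size $s$.
\begin{itemize}
\item If $s<\delta$, put $\phi_\rho(P)=0$. The errors have total price $O(\delta|Z|)$.
\item If $\delta\le s\le r$, use Lemma~\ref{lem:predict}.
\item If $r<s<\rho$, put $\phi_\rho(P)=\Gamma_\rho(P+\omega)$, where $\Gamma$ is the cycle in the first slice containing $P$. Here $\omega\in(-\frac12,\frac12)^d$ is a generic shift, chosen once for each slice and size. Since $\Gamma(P+\omega)=\Gamma(P)$, averaging over $\omega$ and using~\eqref{eq:crofton} gives shifts for which the errors have total price $O(\mu F_\rho)$.
\item If $s\ge\rho$, put $\phi_\rho(P)=\bar Z(P)$.
\end{itemize}
Let $V_\rho=\sum_\sigma\phi_\rho(P_\sigma)a_\sigma$. We will need the $O(\log n)$ powers of two $\rho$ between $\rho_0$ and $O(n)$. For these, $\sum_\rho\delta/\rho\le\sum_\rho(1/\rho+1/m^2)=O(1)$. So by~\eqref{eq:price} and~\eqref{eq:carleson} there is a $\zeta$ for which
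\begin{equation}\label{eq:total}
\sum_\rho\frac{|V+V_\rho|}{\rho}=O(\mu^k|Z|).
\end{equation}

\subsection{Dynamic programming}

Let $\lambda\ge\mu$ be a power of two, to be chosen later. A \emph{dissection} is a binary tree of open boxes with integer corners. Its root is a fixed cube of side $O(\diam\K)$ containing $\K$. A box is a leaf if all its sides are shorter than $\lambda\rho_0$. Any other box $B$ has a \emph{level}, the power of two $\rho$ for which its longest side lies in $[\lambda\rho,2\lambda\rho)$. It is cut in two by an integer hyperplane $\Pi$ that is perpendicular to a longest side and meets its middle third. The \emph{wall} of $B$ is the set of $(k+1)$-cells of $\K$ that lie in $B$ and meet $\Pi$. Every $(k+1)$-cell belongs to exactly one wall or lies in exactly one leaf.

Fix $\zeta$, and let $r$ and $\delta$ be the parameters belonging to the level $\rho$ of $B$. An \emph{item} is one of the following:
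\begin{itemize}
\item a coarse $k$-cell of size $s$, where $r<s<\rho$, within distance $O(s)$ of $B$;
\item a tile in a slice of rank $k-1$, within distance $O(r)$ of $B$, together with a nonzero model.
\end{itemize}
An item is \emph{near} $\Pi$ if it is within distance $O(s)$ or $O(r)$ of $\Pi$, respectively. The constants are chosen so that other items cannot affect the wall.

A \emph{description} consists of a vector $\xi$, a set of at most $K=O(\lambda^Nm^{k-1})$ items near $\Pi$, and a bit for each coarse $k$-cell of size $s\ge\rho$ within distance $O(s)$ of $B$. It determines a chain on the wall as follows. Treat unlisted cells and unlisted stored models as zero, evaluate small probes by the rule of Lemma~\ref{lem:predict}, give coefficient zero to cells of size less than $\delta$, and restrict the resulting sum of chains $a_\sigma$ to the wall. For given $\xi$ there are $(\lambda m)^{O(1)}$ possible items, and a description has $O(\lambda^N+\log n)$ further bits. So the number of descriptions is at most
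\[
\mathcal D=n^{O(1)}\exp\bigl(O(\lambda^{N+1}m^{k-1})\bigr).
\]
A $(k+1)$-chain is \emph{structured} if, for some dissection, its restriction to every wall is given by a description.

\begin{lemma}\label{lem:structure}
For every $k$-cycle $Z$ there are $\zeta$, a cycle $Y\in\mathcal Y$ homologous to $Z$, and a structured chain $V'$ such that $|Z+Y+\partial V'|=O(\mu^k|Z|/\lambda)$.
\end{lemma}
\begin{proof}
Take $\zeta$ as in~\eqref{eq:total}, and take $Y$ and $V$ from Lemma~\ref{lem:filling}. We build the dissection from the top down. Let $B$ have level $\rho$, and call an item \emph{used} if it is a cell $\sigma$ with $\phi_\rho(P_\sigma)=1$ or a nonzero stored model.

We first count the used items. In any slice, the points within distance $O(\lambda\rho)$ of $B$ are covered by $O(\lambda^d)$ sets of diameter $\rho/100$. By Lemma~\ref{lem:smooth}(iii), each of these sets meets $\Gamma_\rho$ inside one arc of length $2\rho$. So in this region $\Gamma_\rho$ passes within $O(s)$ of $O(\lambda^d\rho/s)$ cubes of any grid of side $s\le\rho$. Items of size $s$, where tiles have size $r$, come from $O((\lambda\rho/s)^{k-1})$ slices. Hence there are $O(\lambda^N(\rho/s)^k)$ used items of size $s$.

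Choose $\Pi$ uniformly among the $\Omega(\lambda\rho)$ allowed hyperplanes in one direction. An item of size $s$ is near $\Pi$ with probability $O(s/\rho)$. So the expected number of used items near $\Pi$ is
\[
\sum_{s\ge r}O\bigl(\lambda^N(\rho/s)^{k-1}\bigr)=O(\lambda^Nm^{k-1}).
\]
Also, each cell of $V+V_\rho$ in $B$ belongs to the wall with probability $O(1/(\lambda\rho))$. By Markov's inequality we can fix $\Pi$ so that the number of used items near $\Pi$, and the number of cells of $V+V_\rho$ in the wall, are both at most three times their expectations. Then the restriction of $V_\rho$ to the wall has a description.

Let $V'$ agree with $V_\rho$ on the walls of level $\rho$ and with $V$ in the leaves. Each cut shrinks a longest side by a factor of at most $2/3$, so a cell lies in at most $2N$ boxes of any one level. Therefore $|V+V'|=O(\sum_\rho|V+V_\rho|/(\lambda\rho))=O(\mu^k|Z|/\lambda)$. Finally, $Z+Y+\partial V'=\partial(V+V')$, and every cell has $O(1)$ facets.
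\end{proof}

\begin{lemma}\label{lem:dp}
Given $\zeta$ and a $k$-chain $X$, a structured chain $V'$ that minimizes $w(X+\partial V')$ can be found in time $(n\mathcal D)^{O(1)}$.
\end{lemma}
\begin{proof}
The \emph{border} of a box $B$ consists of the $(k+1)$-cells that do not lie in $B$ but share a facet with a $(k+1)$-cell that does. A subproblem is a box $B$ together with coefficients on its border. It asks for a structured choice of coefficients in $B$ that minimizes the weight of $X+\partial V'$ on the facets of the $(k+1)$-cells in $B$. For a leaf we try all $2^{O(\lambda^N)}$ choices. For any other box we try every hyperplane and every description. Cells that lie in different halves are disjoint, so the two halves then become independent subproblems.

We memoize this recursion. A border cell of $B$ belongs to the wall of an ancestor whose hyperplane passes within distance $\Delta$ of $B$. Parallel cuts along a branch are at least $\lambda\rho_0/3>\Delta$ apart, so that hyperplane contains a facet of $B$. Hence the coefficients on the border are determined by at most $2N$ triples, each consisting of a box, a hyperplane and a description. There are $n^{O(1)}$ boxes and hyperplanes, so $(n\mathcal D)^{O(1)}$ subproblems arise.
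\end{proof}

\subsection{Wrap up (Proof of Theorem~\ref{thm:upper})}\label{sec:wrap1}

Assume $\eps\le1$. Gaussian elimination finds a feasible chain $X$ and decides whether the optimum is zero. So suppose that an optimal chain $X^*$ has $w(X^*)\ge1$.

In one round we try every $\zeta$ and every $Y\in\mathcal Y$, using only null-homologous $Y$ in the minimum homologous chain problem. For each pair we apply Lemma~\ref{lem:dp} to $X+Y$, and we keep the lightest chain $X'$ found. This chain is feasible. By Lemma~\ref{lem:structure}, applied to $Z=X+X^*$, one of the candidates differs from $X^*$ in $O(\mu^k|Z|/\lambda)$ cells. With $\lambda=\Theta(W\mu^k/\eps)$ we get
\[
w(X')\le w(X^*)+\tfrac{\eps}{4}\bigl(w(X)+w(X^*)\bigr).
\]
Since $(1+\eps/4)/(1-\eps/4)\le1+2\eps/3$, after $O(\log(nW/\eps))$ rounds the weight is at most $(1+\eps)w(X^*)$. The running time follows from $m=O(\sqrt{\log n})$ and $\mu=O(\log\log n)$. \qed

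\section{Hardness of approximation}\label{sec:hardness}

We design weights that reward a chain for being the graph of a function with bumps at $T$ different scales. At each scale the heights of the bumps encode an assignment to a system of constraints on a grid of side $M$. The bumps have slope about $1/\sqrt T$. Slopes from different scales cancel like the steps of a random walk, so a satisfying assignment gives a graph that is barely larger than a flat cube. If there is no satisfying assignment, then at every scale the chain must give up the reward on a fraction of about $1/(M\sqrt T)$ of its remaining area. These losses do not cancel, and they consume almost all of the reward once $T\gg M^2$.

\subsection{Satisfiability to constraints on a grid}

A \emph{constraint graph} has a variable at each vertex and a binary relation on each edge. We use three known results.
\begin{itemize}
\item ETH implies that 3SAT formulas with $v$ clauses cannot be decided in time $2^{o(v)}$~\cite{IPZ}.
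\item There is a polynomial time reduction from such formulas to constraint graphs of bounded degree, over a fixed alphabet, with $v(\log v)^{O(1)}$ edges. Satisfiable formulas give satisfiable graphs. For unsatisfiable formulas, every assignment violates a constant fraction of the edges~\cite{Dinur}.
\item For fixed $k$, every permutation of $\{1,\dots,M_0\}^{k-1}$ can be carried out in $O(M_0)$ rounds, each consisting of disjoint swaps of neighboring positions. The rounds can be found in polynomial time~\cite{ACG}.
\end{itemize}

\begin{lemma}\label{lem:csp}
There are constants $q$ and $\gamma>0$ and a polynomial time reduction from 3SAT to constraints on the edges of the grid graph $\{1,\dots,M\}^k$, over the alphabet $\{1,\dots,q\}$, with $M^{k-1}\le v(\log v)^{O(1)}$. Satisfiable formulas give satisfiable instances. For unsatisfiable formulas, every assignment violates at least $\gamma M^{k-1}$ constraints.
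\end{lemma}
\begin{proof}
Take the bounded-degree constraint graph, with $e$ edges, and make a token for each end of each edge. Choose $M_0$ with $2e\le M_0^{k-1}=O(e)$, and fix a Hamiltonian path of the grid $\{1,\dots,M_0\}^{k-1}$. Initially, place the tokens along this path so that the tokens of each variable are consecutive. Route them so that, at the end, the two tokens of each edge are consecutive.

The label of the grid vertex $(z,t)$ is a pair: the values of the tokens at position $z$ before and after round $t$. We require that values follow their tokens within each round and between rounds. We also require that consecutive tokens of one variable agree at the start, and that the two tokens of each edge satisfy its relation at the end. Each requirement concerns one grid vertex or two neighbors, so we can attach it to a grid edge. Pad the grid to a cube of side $M=O(M_0)$ with trivial constraints.

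A satisfying assignment of the graph gives one of the grid. Conversely, each violated grid constraint involves $O(1)$ tokens. The variables with no involved token receive consistent values, and these values satisfy all edges among them. Since degrees are bounded, an unsatisfiable formula forces $\Omega(e)$ violations.
\end{proof}

\subsection{Constraints on a grid to minimum bounded chain}

Fix $\eps>0$. We use four constants, chosen in this order. The number $K\geq1$ comes from Lemma~\ref{lem:lip}, and $\eta>0$ is small with $1/\eta$ an integer. The number $b_0\ge100K/\eta$ is a multiple of $20$, and $c_0$ is a large integer. Put
\[
T=(c_0M)^2,\qquad b=b_0\sqrt T,\qquad \tau=\eta/T,\qquad R=40q(M+1)b/\tau,\qquad S=R^T,
\]
and, for $j=1,\dots,T$,
\[
L_j=R^{T-j+1},\qquad \ell_j=\frac{L_j}{M+1},\qquad h_j=\frac{\eta\,\ell_j}{\sqrt T},\qquad \rho_j=\frac{\ell_j}{b}.
\]
Then $h_j\ge100K\rho_j$, and $\rho_j$ is an integer multiple of $L_{j+1}$, where $L_{T+1}=1$. All distances in $\R^k$ are $\ell_\infty$-distances.

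The mesh is the box $[0,S]^k\times[-S,S]^{N-k}$ in the cubical grid. The \emph{base} is $D=[0,S]^k\times\{0\}$, and $C=\partial D$. The base has $A=S^k$ cells, which we identify with their centers $x\in\R^k$. A \emph{horizontal} cell is a product of a base cell and a point $y\in\Z^{N-k}$.

\paragraph{Bumps}
For each $j$, divide the base into \emph{$j$-blocks} of side $L_j$. In every $j$-block draw the constraint grid with spacing $\ell_j$, placing the vertex $z$ at offset $\ell_jz$ from the corner of the block. The \emph{star} of $z$ is the union of the $2k$ axis-parallel segments of length $\ell_j/2$ that start there. Its \emph{bump} is the function
\[
\min\bigl(1,\max(0,\,2-10\operatorname{dist}(x,\text{star})/\ell_j)\bigr).
\]
Color the grid vertices $1$ and $2$ so that neighbors have different colors. Stars of the same color are at least $\ell_j/2$ apart, so their bumps have disjoint supports. Let $\psi_{j,\nu}$ be the sum of the bumps of color $\nu$ over all $j$-blocks. This function is piecewise linear and vanishes near the boundaries of the $j$-blocks. On each piece it is $0$, or $1$, or has gradient $\pm10e_i/\ell_j$ for some $i$.

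A base cell $x$ is \emph{regular} if, for all $j$ and $\nu$, the function $\psi_{j,\nu}$ is affine on the ball of radius $\tau\ell_j$ around $x$. Since $\tau\ell_j\ge1$, each $j$ excludes a fraction $O(\tau)$ of the base. So all but a fraction $O(\eta)$ of the base cells are regular. At a regular $x$, either $\psi_{j,\nu}$ vanishes on the whole ball or $\psi_{j,\nu}(x)\ge\tau$.

\paragraph{Weights}
A \emph{labeling} at a regular $x$ is a choice of numbers $u_{j,\nu}\in\{0,\pm1,\dots,\pm q\}$, with $u_{j,\nu}=0$ exactly when $\psi_{j,\nu}(x)=0$. It is \emph{valid} if:
\begin{enumerate}
\item[(V1)] whenever $x$ is within $\ell_j/10$ of the midpoint of a grid edge drawn in a $j$-block, the values $|u_{j,1}|$ and $|u_{j,2}|$, assigned to the ends of colors $1$ and $2$, satisfy the constraint of that edge;
\item[(V2)] $\bigl\|\sum_{i\le j}h_iu_{i,\nu}\nabla\psi_{i,\nu}(x)\bigr\|_1\le1$ for all $j$ and $\nu$.
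\end{enumerate}
The horizontal cell $(x,y)$ is \emph{cheap} if $x$ is regular and some valid labeling at $x$ satisfies
\begin{equation}\label{eq:cheap}
\Bigl|y_\nu-\sum_jh_ju_{j,\nu}\psi_{j,\nu}(x)\Bigr|\le1\qquad(\nu=1,2).
\end{equation}
Horizontal cells that are not cheap have weight $2$. All other $k$-cells have weight $1$. There are at most $(2q+1)^{2T}$ labelings at each $x$, so the weights can be computed in time $S^{O(1)}$.

\begin{lemma}\label{lem:yes}
If the constraints are satisfiable, some chain $X$ with $\partial X=C$ has $w(X)\le(1+O(\eta))A$. The hidden constant depends only on $k$ and $q$.
\end{lemma}
\begin{proof}
Let $g_{j,\nu}$ be the function obtained from $\psi_{j,\nu}$ by multiplying each bump by the value of its vertex in a satisfying assignment. Choose independent random signs $\sigma_1,\dots,\sigma_T$, and put $f_\nu=\sum_j\sigma_jh_jg_{j,\nu}$. Each term has Lipschitz constant at most $10q\eta/\sqrt T$. The signs are independent, so
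\begin{equation}\label{eq:walk}
\E\,(f_\nu(x)-f_\nu(x'))^2=O(\eta^2)\qquad\text{whenever }\|x-x'\|_\infty\le1 .
\end{equation}
At a regular $x$, the signed values form a labeling that satisfies (V1). By Kolmogorov's maximal inequality, it fails (V2) with probability $O(\eta^2)$.

Let $\theta_1,\theta_2$ be independent and uniform in $[0,1)$, and put $F_\nu=\lfloor f_\nu+\theta_\nu\rfloor$. View $F=(F_1,F_2)$ as a map from base cells to the plane of the first two vertical coordinates. It vanishes on the cells that touch $C$. We assign a chain $\varphi(c)$ in this plane to each cell $c$ of $D$ that is not contained in $C$.
\begin{itemize}
\item For a $k$-cell $x$, take the point $F(x)$.
\item For a $(k-1)$-cell between $x$ and $x'$, take a shortest grid path from $F(x)$ to $F(x')$.
\item For a $(k-2)$-cell, the four surrounding paths form a cycle. Take the $2$-chain that it bounds.
\item For cells of lower dimension, take zero.
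\end{itemize}
Around a $(k-3)$-cell, the six $2$-chains sum to a finite $2$-cycle in the plane, which is zero. So, for every such $c$, the boundary $\partial\varphi(c)$ is the sum of $\varphi(c')$ over the cells $c'$ that have $c$ as a facet. It follows that $X=\sum_cc\times\varphi(c)$ has boundary $C$.

The chain $X$ has $A$ horizontal cells, and the expected number of them that are not cheap is $O(\eta A)$. Averaging over $\theta_\nu$ turns $|F_\nu(x)-F_\nu(x')|$ into $|f_\nu(x)-f_\nu(x')|$. So by~\eqref{eq:walk} each path has expected length $O(\eta)$. Each $2$-chain lies in the bounding rectangle of four values of $F$. By the independence of $\theta_1$ and $\theta_2$, the Cauchy--Schwarz inequality and~\eqref{eq:walk}, this rectangle has expected area $O(\eta^2)$. Hence $\E\,w(X)\le(1+O(\eta))A$.
\end{proof}

For the converse, we first show that any light chain contains a large piece of a Lipschitz graph. The proof is the standard maximal function argument; compare~\cite{Hajlasz}.

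\begin{lemma}\label{lem:lip}
There is a constant $K$, depending only on $k$ and $\eps$, with the following property. If $\partial X=C$ and $w(X)\le(2-\eps)A$, then there are a set $G$ of at least $\eps A/2$ base cells and a map $y\colon G\to\Z^{N-k}$ such that every cell $(x,y(x))$ is cheap and $\|y(x)-y(x')\|_1\le K\|x-x'\|_\infty$.
\end{lemma}
\begin{proof}
Let $Y(x)\subset\Z^{N-k}$ be the set of positions of the horizontal cells of $X$ over $x$. The projection of $X$ to the base has boundary $C$, so it equals $D$. Hence every $Y(x)$ has odd size. The cells over $x$ weigh at least $2$ unless they consist of a single cheap cell. So for at least $\eps A$ base cells, $Y(x)$ is a single point $y(x)$ with $(x,y(x))$ cheap.

Let $\operatorname{d}(x,x')$ be the least number of edges in a grid $1$-chain with boundary $Y(x)+Y(x')$. This function satisfies the triangle inequality, and it is the $\ell_1$-distance when both sets are single points. If $x$ and $x'$ share a facet, the cells of $X$ over that facet form such a $1$-chain. So $g(x)=\sum_{x'}\operatorname{d}(x,x')$, summed over the neighbors $x'$ of $x$, satisfies $\sum_xg(x)\le2|X|\le4A$.

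Let $g^*(x)$ be the largest average of $g$ over a cube of base cells that contains $x$. Take two independent uniform points in a cube of side $t$, and join them by changing one coordinate at a time. This shows that their expected $\operatorname{d}$-distance is $O(t)$ times the average of $g$ over the cube. Now take a smallest cube containing $x$ and $x'$, and two nested sequences of cubes that shrink from it to $x$ and to $x'$, roughly halving the side at each step. Choosing a uniform point in each cube and applying the triangle inequality gives
\[
\operatorname{d}(x,x')=O\bigl(\|x-x'\|_\infty\,(g^*(x)+g^*(x'))\bigr).
\]
By the Hardy--Littlewood maximal inequality, $g^*=O(1/\eps)$ outside a set of $\eps A/2$ cells. Remove that set.
\end{proof}

\begin{lemma}\label{lem:no}
If $c_0$ is large enough and every assignment violates at least $\gamma M^{k-1}$ constraints, then every chain $X$ with $\partial X=C$ has $w(X)>(2-\eps)A$.
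\end{lemma}
\begin{proof}
Suppose not, and take $G$ and $y$ from Lemma~\ref{lem:lip}. For each $x\in G$ fix a valid labeling $u(x)$ that satisfies~\eqref{eq:cheap} for $y(x)$.

\emph{Nearby points have equal labels.} We claim that if $x,x'\in G$ are at distance at most $2\rho_j$ and $\psi_{j,\nu}(x)=\psi_{j,\nu}(x')=1$, then $u_{j,\nu}(x)=u_{j,\nu}(x')$. Suppose otherwise, drop the index $\nu$, and let $i\le j$ be the first scale with $u_i(x)\ne u_i(x')$. We compare the sums in~\eqref{eq:cheap} for $x$ and $x'$. For every $i'<j$ we have $2\rho_j\le\ell_{i'}/R\le\tau\ell_{i'}$, so $\psi_{i'}$ is affine on a ball around $x$ that contains $x'$.
\begin{itemize}
\item By (V2), the terms before scale $i$ differ by at most $2\rho_j$ in total.
\item If $i=j$, the terms at scale $i$ differ by at least $h_j$. If $i<j$, then $\psi_i(x)\ge\tau$, since otherwise both labels would be zero. Also $|\psi_i(x)-\psi_i(x')|\le10/R$. So these terms differ by at least $h_i(\tau-10q/R)\ge\frac34\tau h_i$.
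\item The terms after scale $i$ differ by at most $4qh_i/R\le\tau h_i/10$ in total.
\end{itemize}
When $i<j$ we have $\tau h_i\ge\tau Rh_j\ge40h_j$. So in both cases
\[
\|y(x)-y(x')\|_1\ge0.9h_j-2\rho_j-2>2K\rho_j,
\]
which contradicts the Lipschitz bound. This proves the claim.

\emph{Every block has holes.} Divide a $j$-block into \emph{pixels} of side $\rho_j$, indexed by integer vectors, and call a pixel \emph{empty} if it contains no point of $G$. Fix an offset $\xi\in\{0,\dots,b/20-1\}^k$. The \emph{cross} of a grid vertex $z$ consists of the pixels $bz+\xi+te_i$, for $1\le i\le k$ and $|t|\le b/2$. The bump of $z$ equals $1$ on its cross. If the cross has no empty pixel, then by the claim all points of $G$ in it have the same label $u_{j,\nu}$, where $\nu$ is the color of $z$. Assign the absolute value of this label to $z$, and assign arbitrary values to the remaining vertices.

The crosses of two neighboring vertices share a pixel within $\ell_j/10$ of the midpoint of their edge. By (V1), the constraint of that edge holds if neither cross has an empty pixel. So, for each of the $(b/20)^k$ offsets, at least $\gamma M^{k-1}/(2k)$ crosses have an empty pixel. A pixel lies in at most $2kb$ crosses over all offsets. Hence $\Omega(b^{k-1}M^{k-1})$ of the $((M+1)b)^k$ pixels are empty. This is a fraction of at least $c_1/(bM)$, where $c_1>0$ depends only on $k$ and $\gamma$.

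\emph{The holes add up.} Each pixel is a union of $(j+1)$-blocks, where the $(T+1)$-blocks are single cells. So the total volume of the blocks that meet $G$ drops by a factor of at least $1-c_1/(bM)$ from each scale to the next. Therefore
\[
|G|\le A\exp\Bigl(-\frac{c_1T}{bM}\Bigr)=A\exp\Bigl(-\frac{c_1c_0}{b_0}\Bigr).
\]
For large $c_0$ this is less than $\eps A/2$, a contradiction.
\end{proof}

\subsection{Wrap up (Proof of Theorem~\ref{thm:lower})}

Choose $\eta$ so that the bound in Lemma~\ref{lem:yes} is at most $(1+\eps)A$. By Lemmas~\ref{lem:csp}, \ref{lem:yes} and~\ref{lem:no}, an algorithm with ratio $(2-\eps)/(1+\eps)$ decides the formula, and this ratio tends to $2$ as $\eps\to0$. The mesh has $n=\Theta(S^N)$ cells, so
\[
\log n=\Theta(T\log R)=\Theta(M^2\log M),
\]
with constants that now depend on $\eps$. Recall that $M^{k-1}\le v(\log v)^{O(1)}$. Since $k\ge4$, building the instance takes time $n^{O(1)}=2^{o(v)}$. An algorithm as in the theorem would run in time
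\[
\exp\bigl(O(M^{k-1}(\log M)^{(k-1)/2-c})\bigr),
\]
which is $2^{o(v)}$ if $c$ is large enough. This contradicts ETH and proves (i).

For (ii), use the standard triangulation, which cuts each $k$-cell into $k!$ simplices. Give these simplices the weight of their cell. Call all other $k$-simplices \emph{diagonal}, and give them a large constant weight $W_0$. We show that the optimum is multiplied by exactly $k!$. Subdividing a cubical solution gives the upper bound.

For the lower bound, take a simplicial solution with $t$ diagonal simplices. If it covers a $k$-cell only partly, then some $(k-1)$-simplex in the interior of that cell is a facet of one of its diagonal simplices. So $O(t)$ cells are partly covered. By the acyclic carrier theorem, there is a chain map that sends each simplex into the smallest cubical cell containing it and undoes the subdivision. It turns our solution into a cubical solution consisting of the fully covered cells, changed in $O(t)$ places. If $W_0$ is large, the weight $W_0t$ pays for these changes. \qed

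\section{A polynomial time special case}\label{sec:special}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
For $k=2$ the exponent in Theorem~\ref{thm:upper} is a product $ab$, where $a=(W/\eps)^{O(1)}$ and $b=(\log\log n)^{O(1)}\sqrt{\log n}$. We have $ab\le a^4+b^{4/3}$ and $b^{4/3}=O(\log n)$.
\end{proof}

This covers surfaces in meshes of $\R^3$, which is the dimension of the hardness result in~\cite{BMN}. It also covers surfaces in any fixed manifold. For example, realize a cycle of length $t$ as the boundary of a square in the plane. A product of three or four such cycles is a cubical torus, and it is a $\Delta$-mesh with $\Delta$ independent of $t$. Minimum-weight decoding of the loop-like syndromes of the three- and four-dimensional toric codes is the minimum bounded chain problem for $2$-chains on these tori. So Theorem~\ref{thm:surfaces} gives polynomial time approximation schemes for these decoding problems, complementing the schemes of~\cite{GWK} for point-like syndromes.

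\end{document}
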